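# Depth, position and phase coherence of the pseudo resonance in stochastic threshold dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the threshold model of Ditlevsen and Braun, a slow relaxation is interrupted by fast Ornstein–Uhlenbeck noise. Their simulations showed that the events are most regular at an intermediate noise intensity. We prove that this pseudo resonance occurs for all parameter values when the system restarts after each event. For a large ratio $\alpha\tau$ of the time scales, the smallest relative width of the waiting times over all noise intensities is asymptotic to an explicit constant divided by $\ln(\alpha\tau)$. We also solve the non-renewal dynamics in which the noise is never reset. There, successive waiting times are anticorrelated. In the same scaling, the long-time phase coherence has a separate resonance, at stronger noise, exactly when the equilibrium lies above half the threshold.

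## 1. Introduction

A nearly periodic record need not come from an oscillator or from periodic forcing, since noise alone can create regularity. Coherence resonance [2] is the best known example. Ditlevsen and Braun [1] found a particularly simple one, the pseudo resonance of a relaxing variable that fast noise carries over a threshold. Their evidence is numerical, supplemented by heuristic estimates of the mean waiting time at small and large noise.

Parts of the picture are known from other settings.

- Coherence resonance has been analysed in the white-noise leaky integrate-and-fire neuron [3, 4]. This is the special case $\alpha\tau=1$ of the restarted model below.
- Noise of order $(\ln\alpha\tau)^{-1/2}$ can produce asymptotically deterministic cycles in slow–fast systems, an effect called self-induced stochastic resonance [5, 6].
- Gumbel fluctuations are classical for escape over a slowly lowered barrier [7] and for Gaussian maxima [8].
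- Braun, Matthews and Thul [9] studied a restarted Ornstein–Uhlenbeck threshold, mainly its mean passage time in the suprathreshold regime. They left the freely evolving threshold to future work.
- Negative interval correlations are familiar in neurons with threshold noise or adaptation [10, 11, 12].

To our knowledge, three things here are new: the existence proof for every correlation time and relaxation law, the sharp optimum over all noise intensities, and the solution of the free-running dynamics.

## 2. Climate cycles

The Dansgaard–Oeschger events of the last glacial period recur on a millennial time scale. Their apparent periodicity is not statistically compelling [13]. Conceptual models describe them by a threshold that is displaced at each event and then relaxes [1, 14].

To compare such a model with a record, one needs to know how regular it can be at best. One also needs to know whether regular single intervals imply a well-kept phase over many cycles. We address both questions.

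## 3. The quasi-periodic threshold dynamics

### 3.1 The model and the results

Between events,
$$dx=(x_1-x)\,dt/\tau,\qquad y=\sigma Y,\qquad dY=-\alpha Y\,dt+\sqrt{2\alpha}\,dB .$$
An event occurs when $x+y$ reaches $x_2>x_1>0$. We treat two reset rules.

- In the **restarted** dynamics, $(x,y)$ returns to $(0,0)$. This is the first passage problem behind the estimates in [1].
- In the **free-running** dynamics, $x$ is lowered by $x_2$ and $y$ is untouched. This is Eq. (1) of [1] read literally.

Let $m$ be the mean waiting time, and let $V$ be the standard deviation divided by $m$. The width must be normalized, because the variance itself vanishes as $\sigma\to\infty$ (see Section 3.2). Put
$$L=\ln(\alpha\tau),\qquad c_0=\frac{\pi}{2\sqrt6}.$$
Let $\xi$ denote the logarithm of a unit exponential variable, so that $\operatorname{Var}\xi=\pi^2/6$.

For the restarted dynamics we allow a general relaxation $x_2-x(t)=G(t/\tau)$. We assume that $G$ is $C^1$, that $G>0$ and $G'<0$, and that for some $\gamma>0$
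$$k(s):=-sG'(s)/G(s)=O(s^{-\gamma})\qquad(s\to\infty).$$
Then $\Delta:=G(\infty)>0$ and $G(s)-\Delta=O(s^{-\gamma})$. This covers both the exponential and the power-law relaxation of [1], with $\Delta=x_2-x_1$. The waiting time is
$$T=\inf\{t:\ Y(t)\ge b(t)\},\qquad b(t)=G(t/\tau)/\sigma,\qquad Y(0)=0 .$$

**Theorem 1.** *There is an absolute constant $u_0$ such that the following holds for the restarted dynamics, for all $\alpha$, $\tau$ and $G$. The width $V$ is continuous in $\sigma$, and*
$$\lim_{\sigma\to0}V=1,\qquad V<1\ \text{ for }\sigma\le\Delta/u_0,\qquad \lim_{\sigma\to\infty}V=\infty .$$
*In particular, $V$ attains its minimum at a finite, nonzero noise intensity.*

**Theorem 2.** *Let $\alpha\tau\to\infty$ in the restarted dynamics, and put $\kappa=\max k$.*

*(a) If $\sigma\sqrt{2L}\to G(s)$ with $0<s<\infty$, then $m/\tau\to s$ and $LV\to c_0/k(s)$.*

*(b) The depth of the resonance is*
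$$\min_{\sigma>0}V\sim\frac{c_0}{\kappa L}.$$
*If $k$ has a unique maximizer $s_*$, then every asymptotically optimal $\sigma$ satisfies $\sigma\sqrt{2L}\to G(s_*)$.*

For the free-running dynamics we take the exponential relaxation. For $\alpha\tau\ge2$ its waiting times have a unique stationary regime (Section 3.5). Let $\rho_j$ be their correlation at lag $j$, and let $t_n$ be the event times. The phase variance gained per cycle is
$$F=\lim_{n\to\infty}\frac{\operatorname{Var}(t_n-t_0)}{nm^2}=V^2\Big(1+2\sum_{j\ge1}\rho_j\Big).$$
With $\delta=\Delta/x_2$ and $A(s)=1+\delta(e^s-1)$, define
$$R(s)=A(s)\frac{\sqrt{1+e^{-2s}}}{s},\qquad Q(s)=A(s)\frac{1-e^{-s}}{s},\qquad z(s)=\Delta+\frac{x_2}{e^s-1}.$$

**Theorem 3.** *Let $\alpha\tau\to\infty$ in the stationary free-running dynamics.*

*(a) If $\sigma\sqrt{2L}\to z(s)$ with $0<s<\infty$, then $m/\tau\to s$ and*
$$LV\to c_0R(s),\qquad L\sqrt F\to c_0Q(s),\qquad \rho_1\to-\frac1{2\cosh s},\qquad \rho_j\to0\quad(j\ge2).$$

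*(b) $R$ has a unique minimizer $s_V$, and*
$$\inf_{\sigma>0}V\sim \frac{c_0R(s_V)}{L}.$$
*Every asymptotically optimal $\sigma$ satisfies $\sigma\sqrt{2L}\to z(s_V)$.*

*(c) $Q$ has a minimizer $s_F\in(0,\infty)$ if and only if $x_1>x_2/2$. It is then unique, and $z(s_F)>z(s_V)$. If $x_1\le x_2/2$, then $Q$ decreases strictly as the noise level $z$ increases.*

In the proofs we set $\alpha=1$. The letters $c,C$ denote positive constants that may change from line to line. The standard normal density and distribution function are $\varphi$ and $\Phi$. We write $Y^0$ for the noise started at zero, and $P_{\rm st}$ for probabilities under a stationary start. We use three standard facts; see [15] for the first two.

- **(B)** By the Borell–TIS inequality, the maximum of $Y^0$, or of the stationary $Y$, over a unit interval exceeds $u\ge C$ with probability at most $e^{-(u-C)^2/2}$.
- **(S)** Both processes have nonnegative covariances. By Slepian's inequality, the probability of staying below a barrier on several intervals is at least the product of the separate probabilities.
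- **(M)** For $t\ge1$, $Y^0(t)$ has density at most $2\varphi$. The law of $Y^0$ on $[t,\infty)$ is within $O(e^{-t})$ of the stationary law in total variation.

### 3.2 The small and large noise limits

*Proof of Theorem 1.* The generator of $Y$ is $\mathcal Lf=(\varphi f')'/\varphi$. Define
$$\Psi_1(u)=\int_0^u\frac{\Phi}{\varphi},\qquad \Psi_2(u)=\int_0^u\frac1{\varphi(r)}\int_{-\infty}^r\Psi_1\varphi\;dr .$$
Then $\mathcal L\Psi_1=1$ and $\mathcal L\Psi_2=\Psi_1$. As $u\to\infty$,
$$\Psi_1(u)\sim\frac1{u\varphi(u)},\qquad \Psi_2(u)\sim\Psi_1(u)\ln u .$$
Choose $u_0>0$ such that $\Psi_2>0$ on $[u_0,\infty)$.

Let $T_u$ be the hitting time of the constant level $u$, which has finite moments of all orders. Then $T_{\Delta/\sigma}\le T\le T_{b(0)}$. The processes
$$\Psi_1(Y_t)-t\qquad\text{and}\qquad \Psi_2(Y_t)-t\Psi_1(Y_t)+t^2/2$$
are local martingales. Since $\Psi_1'$ and $\Psi_2'$ are bounded on $(-\infty,b(0)]$, optional stopping applies and gives
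$$m=\mathbb E\Psi_1(b(T)),\qquad \tfrac12\mathbb ET^2=\mathbb E[T\Psi_1(b(T))]-\mathbb E\Psi_2(b(T)).\tag{1}$$

The variable $\Psi_1(b(T))$ is a decreasing function of $T$. The two are therefore negatively correlated, so $\mathbb E[T\Psi_1(b(T))]\le m^2$. If $\Delta/\sigma\ge u_0$, then (1) gives $\mathbb ET^2<2m^2$, that is, $V<1$.

For a constant level, (1) reads
$$\mathbb ET_u=\Psi_1(u),\qquad \mathbb ET_u^2=2\Psi_1(u)^2-2\Psi_2(u).$$

*Small noise.* Let $u=\Delta/\sigma\to\infty$. Then $\mathbb ET^2\ge\mathbb ET_u^2\sim2\Psi_1(u)^2$. Take $t_1=e^{u^2/4}$, so that $b(t_1)=u+o(1/u)$. Waiting until $t_1$ and then for the level $b(t_1)$ gives
$$m\le t_1+\Psi_1(b(t_1))+C\,\mathbb E|Y^0(t_1)|\sim\Psi_1(u).$$
Hence $\liminf V\ge1$, and so $V\to1$.

*Large noise.* We have $\Psi_1'(0)>0>\Psi_2'(0)$. The two constant-level bounds on $T$ therefore show that $m$ and $\mathbb ET^2$ are both of order $1/\sigma$. Thus $V^2\ge c\sigma-1$.

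*Continuity.* The event $T\le t$ says that $\max_{r\le t}Y^0(r)/G(r/\tau)\ge1/\sigma$. The maximum of a continuous centred Gaussian process has no atom at a positive value [16]. So $P(T\le t)$ is continuous in $\sigma$, and dominated convergence carries this over to the moments. ∎

### 3.3 Intermediate noise

Let $\lambda(u)$ be the lowest eigenvalue of $-\mathcal L$ on $(-\infty,u)$, with absorption at $u$. For a continuous nonincreasing barrier $b$, put $H(t)=\int_0^t\lambda(b(r))\,dr$.

**Lemma 4.** *As $u\to\infty$, $\lambda(u)\sim u\varphi(u)$. Moreover,*
$$e^{-(1+2/h)H(t+2h)}\le P_{\rm st}(T>t)\le e^{-H(t)} .$$
*The lower bound holds for every $h>0$, provided $\lambda(b(\cdot))\le1/2$.*

*Proof.* The absorbed semigroup has norm $e^{-\lambda t}$ in $L^2(\varphi)$. Bound $b$ from above by a step function, multiply the norms and refine the steps. This gives the upper bound.

Let $\psi$ be the normalized ground state, extended by zero. The Gaussian Poincaré inequality gives $1-(\int\psi\varphi)^2\le\int\psi'^2\varphi=\lambda$. The spectral expansion then yields
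$$P_{\rm st}(T_u>t)\ge(1-\lambda)e^{-\lambda t},\tag{2}$$
where $T_u=0$ if $Y(0)\ge u$. Integrating both bounds gives $1/\lambda-1\le\mathbb E_{\rm st}T_u\le1/\lambda$. Also
$$\mathbb E_{\rm st}T_u=\int_{-\infty}^u(\Psi_1(u)-\Psi_1)\varphi\sim\Psi_1(u),$$
which proves the first claim.

Finally, put $\lambda_j=\lambda(b(jh))$. Apply (S) and (2) to the blocks $[(j-1)h,jh]$ to get
$$-\ln P_{\rm st}(T>t)\le\sum_{j\le\lceil t/h\rceil}(h+2)\lambda_j\le(1+2/h)H(t+2h).\qquad∎$$

**Lemma 5.** *Let $\tau\to\infty$ and $\sigma\sqrt{2L}\to G(s)$ with $0<s<\infty$. Put $\beta=2Lk(s)/(s\tau)$. There are times $t_*\sim s\tau$ such that $Z=\beta(T-t_*)$ converges in law to $\xi$, with bounded fourth moments. This holds for both the zero and the stationary start.*

*Proof.* Put $\omega=b\varphi(b)$. By Lemma 4, $\lambda(b(t))\sim\omega(t)$ uniformly in $t$. Furthermore, uniformly in $r$,
$$\omega(r\tau)=\tau^{-G(r)^2/G(s)^2+o(1)},\qquad (\ln\omega)'=(b^2-1)\,|b'|/b .$$
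Define $t_*$ by $\omega(t_*)=\beta$. Since $\beta=\tau^{-1+o(1)}$, we have $t_*\sim s\tau$.

Given $\varepsilon\in(0,1/4]$, choose $\eta$ so small that $(\ln\omega)'/\beta\in[1-\varepsilon,1+\varepsilon]$ on $J=[(s-\eta)\tau,(s+\eta)\tau]$ for large $\tau$. At the left end of $J$, both $H$ and $\omega/\beta$ are $O(\tau^{-c})$. Integration gives
$$H(t)=(1+O(\varepsilon))\,\omega(t)/\beta+O(\tau^{-c}),\qquad t\in J.\tag{3}$$
As $\varepsilon$ is arbitrary, $H(t_*+r/\beta)\to e^r$ for each fixed $r$. Take $h=\sqrt\tau$ in Lemma 4, so that $\beta h\to0$. Then $P_{\rm st}(Z>r)\to\exp(-e^r)$, which is the law of $\xi$.

For the tails, note that $\lambda(b(t))\ge\beta/2$ for $t\ge t_*$. Together with (3) and Lemma 4, this gives for $r\ge0$
$$P_{\rm st}(Z>r)\le e^{-r/2},\qquad P_{\rm st}(Z\le-r)\le C(e^{-r/2}+\tau^{-c}).$$
Since $Z\ge-CL$, the fourth moments are bounded.

For the zero start, both tail bounds hold with an extra factor 2. For the upper tail this follows from (M). For the lower tail, $P(T\le t)\le2P_{\rm st}(T\le t)$, because a higher start only hastens the crossing and $P_{\rm st}(Y(0)\ge0)=1/2$. Lastly, crossings before time $h$ have vanishing probability for either start. By (M) the limit laws agree. ∎

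Lemma 5 gives $m\sim s\tau$ and $\operatorname{Var}T\sim\pi^2/(6\beta^2)$. This proves Theorem 2(a).

### 3.4 The global optimum

We must rule out better regularity at other noise scales. The next lemma does this for both reset rules.

**Lemma 6.** *Consider a sequence of positive $C^1$ barriers $b$, with passage times $T$ for $Y^0$. Suppose that $\mathbb E(T-m)^2\le\varepsilon^2m^2$ for numbers $m>0$ and $0<\varepsilon\to0$. Put*
$$K=\max_{m/2\le t\le2m}|t\,b'(t)/b(t)|,$$
*and assume $K\le C(1+m)$. Then $m\to\infty$ and $\liminf K\varepsilon\ln m>0$.*

*Proof.* Suppose that $m$ is bounded along a subsequence. Then $b$ varies by a bounded factor on $[m/2,2m]$. Since $P(T\le m/2)\to0$ and $\operatorname{Var}Y^0(m/2)\asymp m$, we get $b(m/2)/\sqrt m\to\infty$. But $\mathbb E\max_{[0,2m]}|Y^0|=O(\sqrt m)$. Hence $P(m/2\le T\le2m)\to0$, a contradiction.

Next we recall an argument of Nazarov [17]. For a centred Gaussian vector $X$ with unit variances, let $p(b)=P(X_i>b_i\text{ for some }i)$. In orthonormal coordinates, the half-infinite prisms erected outwards on the faces of the polytope $\{X\le b\}$ are disjoint. Adding their Gaussian measures gives
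$$\sum_i(-\partial_ip)\,\frac{1-\Phi(b_i)}{\varphi(b_i)}\le p .$$
Since $\varphi(u)/(1-\Phi(u))\le u+1$ for $u\ge0$, it follows that
$$p(b+\theta)\ge e^{-\theta(\max b+\theta+1)}\,p(b),\qquad\theta\ge0.\tag{4}$$
Passing to a dense set of times extends (4) to the stationary $Y$ on an interval.

Put $d=2\varepsilon m$, $J=[m-d,m+d]$ and $J'=J-3d$. By Chebyshev's inequality, the barrier is reached in $J$ with probability at least $3/4$, and in $J'$ with probability at most $1/4$. By (M), the same holds for the stationary $Y$ up to $o(1)$. Then (B) forces $\min_Jb\le2\sqrt{\ln m}$.

Suppose that $K\varepsilon\ln m\to0$ along a subsequence. Then on $[m-4d,m+d]$ the barrier is at most $3\sqrt{\ln m}$, and its oscillation is $\theta=o(1/\sqrt{\ln m})$. By stationarity and (4), it is reached in $J'$ with probability at least $3/4-o(1)$. This is a contradiction. ∎

*Proof of Theorem 2(b).* Part (a) gives the upper bound. Now take any sequence of noise intensities with $LV$ bounded, and apply Lemma 6 with $\varepsilon=V$. Here $K$ is the maximum of $k$ on $[m/2\tau,2m/\tau]$.

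The decay of $k$ gives $K\ln m\le KL+C$, so $K$ is bounded away from zero. As $k$ vanishes at $0$ and at $\infty$, we may pass to a subsequence with $m/\tau\to s\in(0,\infty)$.

The mean $m$ is nonincreasing in $\sigma$. Comparison with part (a) at $s\pm\eta$ therefore shows that $\sigma\sqrt{2L}\to G(s)$. Hence $LV\to c_0/k(s)\ge c_0/\kappa$, with equality only if $s$ maximizes $k$. ∎

### 3.5 The free-running dynamics

Take $x_2=1$ and $\tau\ge2$. The variable $v=x_1-x$ decays exponentially, and jumps by one whenever $\sigma Y$ reaches $\delta+v$. Let $U_n>0$ be its value just before the event at $t_n$. Then $\sigma Y(t_n)=\delta+U_n$, so $(U_n)$ is a Markov chain. The waiting times are
$$I_n=t_{n+1}-t_n=\tau\,[\ln(1+U_n)-\ln U_{n+1}].\tag{5}$$

Given $U_0=U$, measure time from $t_0$. Then
$$v(t)=(1+U)e^{-t/\tau},\qquad Y(t)=\sigma^{-1}(\delta+U)e^{-t}+Y^0(t).$$
So $I_0$ is the passage time of $Y^0$ to the barrier $b_U$ defined by
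$$\sigma b_U(t)=\delta(1-e^{-t})+e^{-t/\tau}+U(e^{-t/\tau}-e^{-t}).\tag{6}$$
We will use the bounds
$$\sigma b_U\ge e^{-t/\tau},\qquad (\delta+U)e^{-t}\le e^{-t/2}(\delta+v),\qquad \sigma b_U\ge(1-e^{-t/2})(\delta+v).\tag{7}$$

**Stationarity.** Fix $\sigma$ and $\tau$, and let $t_U$ be the time at which $v=1/2$. Cut $[0,t_U]$ into unit blocks counted backwards from $t_U$, with a first block of length between 1 and 2.

By (7), $b_U\ge c$ on the first block, and $b_U\ge ce^{j/\tau}$ on the $j$-th of the others. Facts (B) and (S) then give
$$\inf_UP\big(Y^0<b_U/2\text{ on }[0,t_U]\big)>0 .$$
Also $Y(t_U)\ge Y^0(t_U)$, and $Y^0(t_U)$ has uniformly Gaussian tails. So, with probability bounded below uniformly in $U$, no event occurs before $t_U$ and $Y(t_U)$ lies in a fixed compact set strictly below the threshold.

The threshold after $t_U$ does not depend on $U$. The law of $U_1$ therefore dominates a fixed nonzero measure on $(0,1/2)$. This is Doeblin's condition, so the chain is uniformly ergodic.

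Since $U_{n+1}\le U_n+1$, the stationary law has an exponential tail. The variable $I_0-t_U$ has an exponential upper tail as well, uniformly in $U$. Hence $I_0$ has all moments, the series for $F$ converges, and $t_n/n\to m$ almost surely.

**Monotonicity.** Start from a fixed $v(0)>0$, and number the events from 1. By induction,
$$t_{n+1}=\inf\Big\{t\ge0:\ \sigma Y(t)\ge\delta+e^{-t/\tau}\Big(v(0)+\sum_{i\le n}e^{t_i/\tau}\Big)\Big\}.$$
A second induction shows that every $t_n$ is nonincreasing in $\sigma$. Thus $m$ is nonincreasing in $\sigma$.

*Proof of Theorem 3(a).* Put $u=1/(e^s-1)$, so that $\sigma\sqrt{2L}\to\delta+u$. We show that the $U_n$ are independent up to errors of order $\tau^{-c}$.

*Step 1: early events are rare.* Whenever $u_1>0$ and $\limsup\sigma\sqrt{2L}<\delta+u_1$,
$$\sup_UP(U_1\ge u_1\mid U_0=U)=O(\tau^{-c}).\tag{8}$$
For $t\le L^2$, (7) gives $b_U\ge c\sqrt L$. By (B), this period contributes $O(L^2\tau^{-c})$.

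For $t\ge L^2$, (7) gives $b_U\ge(1-o(1))(\delta+v)/\sigma$. Count unit intervals backwards from the time at which $v=u_1$. By (B), they contribute at most
$$\sum_{j\ge0}\exp[-(1+c)L(1+cj/\tau)]=O(\tau^{-c}).$$

*Step 2: late events are rare.* Fix $\eta>0$ with $u(1-e^{-2\eta})\le1/2$. For all $U$ and all $r\ge0$,
$$P\big(U_1<\min(1+U,u)\,e^{-\eta-r}\mid U_0=U\big)\le2\exp(-\tau^cr).\tag{9}$$
Indeed, $v$ reaches $\min(1+U,u)e^{-\eta}$ after a time of at least $\eta\tau$. From then on, $\lambda((\delta+v)/\sigma)\ge\tau^{c-1}$. Since $Y\ge Y^0$, (M) and Lemma 4 give (9).

Call a state *good* if $U\ge u-1/2$. Taking $r=\eta$ in (9) shows that $U_1\ge\min(U+1/2,\,u-1/2)$, except with probability $O(\tau^{-c})$. Up to errors of this order, every state becomes good in $\lceil2u\rceil$ steps, and good states stay good.

*Step 3: good states are forgotten.* Take $u_1=u+1/4$. From a good state, $v$ needs a time of at least $c\tau$ to reach $u_1$. By (8), no event occurs before then, except with probability $O(\tau^{-c})$. By (7), $Y$ at that time is exponentially close to stationary in total variation.

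Let $\mu$ be the law of $u_1e^{-T/\tau}$, where $T$ is the passage time for the gap $G(r)=\delta+u_1e^{-r}$ with a stationary start. The transition law from any good state is then within $O(\tau^{-c})$ of $\mu$. With $n_0=\lceil2u\rceil+1$, we obtain two conclusions.

1. The $n_0$-step law from every state is within $O(\tau^{-c})$ of $\mu$.
2. For fixed $n$, the stationary law of $(U_0,\dots,U_n)$ is within $O(\tau^{-c})$ of $\mu^{\otimes(n+1)}$.

*Step 4: moments.* The event $U_n\ge u_1+i$ requires $U_{n-i},\dots,U_n\ge u_1$. By (8), its stationary probability is at most $(C\tau^{-c})^{i+1}$. With (9), this bounds $\mathbb E(\ln U_n)^4$ uniformly in $\tau$. Lemma 5 gives the same bound under $\mu$.

By Hölder's inequality and conclusion 2, the mean and the covariances of $I_n/\tau$ at lags up to $n_0$ may be computed with independent $U_n\sim\mu$, at a cost of $O(\tau^{-c})$.

For longer lags we use Ibragimov's inequality [18]. It bounds a correlation by twice the square root of the uniform mixing coefficient. By conclusion 1, that coefficient is at most $(C\tau^{-c})^{\lfloor(j-1)/n_0\rfloor}$ at lag $j$. All longer lags together therefore contribute $O(\tau^{-c})$. These errors are $o(L^{-2})$.

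*Step 5: the limit.* Apply Lemma 5 to the gap of Step 3, at $r=\ln(u_1/u)$. There $\beta\tau=2Lu/(\delta+u)=2L/A(s)$. Hence, for independent $U_n\sim\mu$,
$$\ln U_n=\ln u_*-\frac{A(s)}{2L}Z_n,\qquad u_*\to u,$$
where the $Z_n$ are independent and converge to $\xi$ with bounded fourth moments.

As a function of $\ln U$, the quantity $\ln(1+U)$ is smooth and 1-Lipschitz. Its derivative at $U=u$ is $u/(1+u)=e^{-s}$. Thus (5) gives, in $L^2$,
$$\frac{I_n}{\tau}=\ln\Big(1+\frac1{u_*}\Big)+\frac{A(s)}{2L}\big(Z_{n+1}-e^{-s}Z_n\big)+o(1/L).$$
The mean tends to $s$. In units of $(c_0A(s)/L)^2$, the variance tends to $1+e^{-2s}$ and the lag-one covariance to $-e^{-s}$. The sum of the covariances over all lags in $\mathbb Z$ tends to $(1-e^{-s})^2$. Part (a) follows. ∎

*Proof of Theorem 3(b).* We have
$$\ln R=\ln(1-\delta+\delta e^s)+\tfrac12\ln(1+e^{-2s})-\ln s .$$
This is strictly convex and diverges at $0$ and $\infty$. So $s_V$ is unique, and part (a) gives the upper bound.

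Now take any sequence of noise intensities with $LV$ bounded. By Markov's inequality, the states $U$ with
$$\mathbb E[(I_0-m)^2\mid U_0=U]\le2V^2m^2\tag{10}$$
have stationary probability at least $1/2$. Choose such a state, and apply Lemma 6 to $b_U$ with $\varepsilon=\sqrt2\,V$.

The three terms in (6) are positive. The absolute values of their logarithmic slopes $tf'/f$ are at most $Ce^{-t/4}$, $t/\tau$ and $t/\tau+Ce^{-t/4}$, respectively. Averaging with the relative weights of the terms gives
$$K\le\frac{2m}{\tau}\min\{1,\ C(1+U)e^{-m/2\tau}\}+Ce^{-m/8}.$$
Lemma 6 therefore yields $m\to\infty$ and
$$\liminf\ \frac m\tau\,\min\{1,\ (1+U)e^{-m/2\tau}\}\,V\ln m>0.\tag{11}$$

If $m/\tau\to0$ along a subsequence, the expression in (11) is at most $(m/\tau)LV\to0$. This is impossible.

Suppose instead that $m/\tau\to\infty$. Monotonicity and part (a) give $\limsup\sigma\sqrt{2L}\le\delta$. By (8), the stationary probability of $U\ge1$ then tends to zero, so the state in (10) can be chosen with $U<1$. Since $\ln m=L+\ln(m/\tau)$, the expression in (11) again tends to zero.

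Hence every subsequence has a further subsequence with $m/\tau\to s\in(0,\infty)$. Monotonicity and part (a) give $\sigma\sqrt{2L}\to z(s)$ and $LV\to c_0R(s)$. The claim follows. ∎

*Proof of Theorem 3(c).* Write
$$Q(s)=\int_0^1\big[(1-\delta)e^{-sr}+\delta e^{sr}\big]\,dr .$$
This function is strictly convex and unbounded, with $Q'(0)=\delta-1/2$. It has an interior minimum exactly when $\delta<1/2$, that is, when $x_1>x_2/2$. Otherwise it increases with $s$.

The ratio $R/Q=\sqrt{1+e^{-2s}}/(1-e^{-s})$ has a negative derivative. Therefore $Q'(s_V)>0$ and $s_F<s_V$. Since $z$ is decreasing, the statements about the noise level follow. ∎

### 3.6 Consequences

For the exponential relaxation $G(s)=\Delta+x_1e^{-s}$, the condition $k'(s)=0$ reads $x_1e^{-s}=\Delta(s-1)$. Let $w=W(x_1/(e\Delta))$, where $W$ is Lambert's function. Then $s_*=1+w$ and $\kappa=w$. The restarted resonance is thus
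$$V_{\min}\sim\frac{\pi}{2\sqrt6\,w\ln(\alpha\tau)},\qquad \sigma_{\rm opt}\sim\frac{(1+w)\Delta}{\sqrt{2\ln(\alpha\tau)}},\qquad m\sim(1+w)\tau .$$
For the power law $G(s)=\Delta+x_1/(1+s)$, one finds $\kappa=x_1/(\sqrt\Delta+\sqrt{x_2})^2$. As noticed in [1], no exponential time scale is needed. The depth of the resonance is set by the steepest slope of the gap on a log–log plot.

For the values $x_1=1.5$ and $x_2=2$ used in [1], the closed formulas give the following.

| Reset rule | $\lim LV_{\min}$ | $\lim m/\tau$ | $\lim\rho_1$ |
|---|---|---|---|
| Restarted | 1.06 | 1.60 | 0 |
| Free-running | 0.81 | 1.66 | −0.18 |

With these values, the free-running phase is kept best at about twice the noise intensity that makes single intervals most regular.

Two points bear on the climate record. First, regularity improves very slowly with the separation of time scales: halving $V_{\min}$ requires squaring $\alpha\tau$. Second, the free-running mechanism has a signature that no renewal model shares, namely a negative correlation between neighbouring waiting times and asymptotically none at longer lags.

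Theorems 2 and 3 give leading terms only, and their corrections need not be small at $\alpha\tau=100$. We have not shown that $V$ has only one local minimum at finite $\alpha\tau$. Theorem 3(c) concerns the noise scale $\sigma\asymp L^{-1/2}$ and makes no claim about $F$ outside it.

In summary, the pseudo resonance exists for all parameters of the restarted model. Under both reset rules its depth is an explicit constant divided by $\ln(\alpha\tau)$, to leading order, and its position is explicit. When the noise runs freely, regular intervals and a coherent phase are optimized by different noise intensities.
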